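\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The structure theorem for Dynkin COHAs]{A short proof of the structure
theorem for Cohomological Hall Algebras of Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi proved that the Cohomological Hall Algebra of a Dynkin quiver, not of
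type $E_8$, is an ordered tensor product of exterior subalgebras, one for each
positive root. We prove this by splitting off one root at a time. The induction
step rests on the inequality $\dim\Hom\geq\chi$ and a Gysin sequence. It needs no
Poincar\'e series, no resolution of orbit closures and no stability condition.
The argument works over the integers, and it covers $E_8$ if one factor is
allowed to be a subgroup. It also yields the product formula for quiver
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A quiver $Q$ and a dimension vector $\gamma$ determine a space $V_\gamma$ of
representations and a group $G_\gamma$ of base changes. Kontsevich and Soibelman
\cite{KS} made
$$\HH^Q=\bigoplus_\gamma H^*_{G_\gamma}(V_\gamma)$$
into an associative ring, the Cohomological Hall Algebra (COHA). For the quiver
$A_1$ it is an exterior algebra. For a Dynkin quiver not of type $E_8$,
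Rim\'anyi attached to every positive root $\beta$ a subring
$\PP_\beta\cong\HH^{A_1}$. His structure theorem \cite[Thm.~11.2]{Rim} says that
multiplication gives isomorphisms
$$\PP_{\alpha_1}\otimes\dots\otimes\PP_{\alpha_n}\ \longrightarrow\ \HH^Q\
\longleftarrow\ \PP_{\beta_1}\otimes\dots\otimes\PP_{\beta_N},$$
where the simple roots $\alpha_i$ and the positive roots $\beta_u$ are suitably
ordered. The case $A_2$ appears in \cite[Sect.~2.8]{KS}. The substance of the
theorem is the right-hand isomorphism, and two routes to it are known.

The route of \cite{Rim} treats injectivity and surjectivity separately.
Injectivity is derived from the localization formula for the product, Reineke's
resolutions of orbit closures \cite{Re1}, and the normal Euler classes of orbits.
Surjectivity is a dimension count, namely a quantum dilogarithm identity obtained
from a spectral sequence. Allman \cite{All} extended the theorem to acyclic
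quivers in the same spirit.

The other route goes through the Harder--Narasimhan decomposition of the COHA of
an arbitrary quiver. Davison and Meinhardt \cite{DM} prove this decomposition
with mixed Hodge modules. Franzen and Reineke \cite[Sect.~5--6]{FR} use the
geometry of the Harder--Narasimhan strata and the vanishing of the odd cohomology
of semistable loci, which they reduce, by framing, to a theorem on quiver moduli.
To get one factor for each root one also needs a stability condition making all
indecomposables stable. Slope functions of the form $\theta/\dim$ do not always
provide one \cite{Mar}, and existence in a wider class is a separate theorem
\cite{CQZ}.

\medskip

Our aim is a direct proof. Its inputs are Gabriel's theorem, the classical
description of $\HH^{A_1}$, and formal properties of equivariant cohomology.
After recalling these, we proceed as follows.

(1) In Section \ref{sec:split} we filter by the single number $\dim\Hom(A,M)$,
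where $A$ is one indecomposable module. The inequality $\dim\Hom\geq\chi$ shows
that the map defining the COHA product embeds each stratum.

(2) In Section \ref{sec:poly} we deduce the product formula for quiver
polynomials \cite[Thm.~10.1]{Rim}. This by-product is not used later.

(3) In Section \ref{sec:structure} we prove the structure theorem, Theorem
\ref{thm:main}, by adding the strata one at a time. By induction, every class on
the open set already treated is a sum of COHA products, so it extends to
$V_\gamma$. Hence the next Gysin sequence is short exact, and injectivity and
surjectivity follow together, over $\Z$.

\medskip

Assembling equivariant cohomology from strata by Gysin sequences is the method of
Atiyah and Bott \cite{AB}. Stratifications were applied to COHAs in
\cite[Sect.~5]{KS} and in \cite{FR}, which is the closest earlier work.
Proposition \ref{prop:embed} is a one-step relative of Reineke's resolution
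\cite{Re1}, whose connection with the COHA product was observed in \cite{Rim}.
The simplification comes from two points. Lemma \ref{lem:sub} takes the place of
both the resolution theorem and Harder--Narasimhan theory. And, as in the usual
proof of the Leray--Hirsch theorem, the induction is run on globally defined
classes, so no argument by parity, purity or Euler classes is needed.

\section{Equivariant cohomology---standard facts}\label{sec:top}

Varieties are complex, ``open'' means Zariski open, and cohomology has integer
coefficients. A proper equivariant map $\pi:X\to Y$ of smooth $G$-varieties has a
push-forward $\pi_*:H^*_G(X)\to H^*_G(Y)$. It is functorial, obeys the projection
formula, and has the following properties; see e.g.\ \cite{AF}.
\begin{itemize}
\item[(a)] It commutes with restriction to an invariant open set $U\subset Y$ and
its preimage $\pi^{-1}(U)$.
\item[(b)] If $Z\subset X$ is an invariant irreducible closed subvariety, and
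$\pi$ is injective on a nonempty open subset of $Z$, then $\pi_*[Z]=[\pi(Z)]$.
\item[(c)] If $\pi$ is a closed embedding of codimension $c$, then the Gysin
sequence
$$\dots\to H^{k-2c}_G(X)\xrightarrow{\pi_*}H^k_G(Y)\to
H^k_G(Y\setminus \pi(X))\to H^{k+1-2c}_G(X)\to\cdots$$
is exact.
\end{itemize}

\section{Dynkin quivers---notation and conventions}\label{sec:quivers}

Throughout, $Q$ is an orientation of a Dynkin graph of type $A$, $D$ or $E$. An
arrow $a$ goes from $t(a)$ to $h(a)$. The vertices $1,\dots,n$ are numbered so
that $h(a)<t(a)$ for all $a$. The Euler form of $\gamma,\delta\in\N^n$ is
$$\chi(\gamma,\delta)=\sum_i\gamma(i)\delta(i)-\sum_a\gamma(t(a))\delta(h(a)).$$

\subsection{Modules}
A module $M$ consists of finite dimensional vector spaces $M(i)$ and linear maps
$\phi_a:M(t(a))\to M(h(a))$. Those with $M(i)=\C^{\gamma(i)}$ form the vector
space $V_\gamma$. The orbits of $G_\gamma=\prod_i GL_{\gamma(i)}$ on $V_\gamma$
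are the isomorphism classes, and the stabilizers are the automorphism groups. The
ring $\HH_\gamma=H^*_{G_\gamma}(V_\gamma)$ consists of the integer polynomials in
the Chern roots $\omega_{i,1},\dots,\omega_{i,\gamma(i)}$ $(i=1,\dots,n)$ that
are symmetric at each vertex.

For modules $M,M'$ with dimension vectors $\gamma,\gamma'$, the space
$\Hom(M,M')$ is cut out by the linear equations
$\xi_{h(a)}\phi_a=\phi'_a\xi_{t(a)}$ on maps $\xi_i:M(i)\to M'(i)$. So its
dimension is upper semicontinuous in $M'$. Counting unknowns and equations gives
\begin{equation}\label{eq:ineq}
\dim\Hom(M,M')\geq\chi(\gamma,\gamma').
\end{equation}

\subsection{Roots and their order}
We identify the simple root $\alpha_i$ with the $i$th unit vector. Gabriel's
theorem (\cite{Gab}, \cite[Sect.~VII.5]{ASS}) says that taking dimension vectors
is a bijection from the isomorphism classes of indecomposable modules to the
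positive roots. The indecomposable $A_\beta$ belonging to $\beta$ has
$\End(A_\beta)=\C$, and $\chi(\beta,\beta)=1$.

Fix any ordering $\beta_1,\dots,\beta_N$ of the positive roots such that
\begin{equation}\label{eq:order}
\Hom(A_{\beta_u},A_{\beta_v})=0\qquad\text{for }u<v.
\end{equation}
Such orderings exist \cite[Sect.~2]{Re1}. In \cite{Rim} a condition on $\Ext$ is
imposed as well; we will not use it.

\subsection{The open orbit for a multiple of a root}\label{sec:open}
Let $O_{r\beta}\subset V_{r\beta}$ be the orbit of $A_\beta\otimes\C^r$. Its
stabilizer is $GL_r$, and
$\dim G_{r\beta}-\dim V_{r\beta}=\chi(r\beta,r\beta)=r^2$. Hence $O_{r\beta}$ is
open, and
$$H^*_{G_{r\beta}}(O_{r\beta})=H^*(BGL_r)=\Z[x_1,\dots,x_r]^{S_r}=:\Lambda_r.$$
At the vertex $i$ the stabilizer acts by $\beta(i)$ copies of its standard
representation. So the restriction $\HH_{r\beta}\to\Lambda_r$ replaces the Chern
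roots at $i$ by $x_1,\dots,x_r$, each repeated $\beta(i)$ times.

\section{The multiplication in the COHA}\label{sec:coha}

We recall the definition from \cite[Sect.~2.2]{KS}. For
$\gamma=\gamma_1+\gamma_2$ let
$$\Sigma=\Big\{(F,M)\in\prod_i\Gr_{\gamma_1(i)}(\C^{\gamma(i)})\times V_\gamma\ :\
F\text{ is a submodule of }M\Big\}.$$
This is a vector bundle over the product of Grassmannians, and the projection
$\pi:\Sigma\to V_\gamma$ is proper.

For invariant subvarieties $X_1\subset V_{\gamma_1}$ and
$X_2\subset V_{\gamma_2}$, let $\Sigma(X_1,X_2)\subset\Sigma$ be the locus where,
up to isomorphism, $F\in X_1$ and $M/F\in X_2$. It equals $G_\gamma\times_P X$.
Here $P\subset G_\gamma$ is the block upper triangular subgroup, and $X$ is the
set of block upper triangular elements of $V_\gamma$ with diagonal blocks in
$X_1$ and $X_2$. Shrinking the off-diagonal blocks of $P$ and $X$ to zero gives
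an identification
\begin{equation}\label{eq:ident}
H^*_{G_\gamma}(\Sigma(X_1,X_2))=H^*_{G_{\gamma_1}\times G_{\gamma_2}}(X_1\times X_2),
\end{equation}
compatible with restriction to smaller $X_1,X_2$. In particular
$f\in\HH_{\gamma_1}$ and $g\in\HH_{\gamma_2}$ define a class $f\times g$ on
$\Sigma$. It is $f$ evaluated on the bundles with fibers $F(i)$, times $g$
evaluated on the bundles with fibers $M(i)/F(i)$. The COHA product is
$$f*g=\pi_*(f\times g)\in\HH_\gamma,$$
and it is associative \cite[Thm.~1]{KS}.

\begin{example}[{\cite[Sect.~2.5]{KS}}]\label{ex:A1}
We have $\HH^{A_1}=\bigoplus_r\Lambda_r$. The product of $f\in\Lambda_r$ and
$g\in\Lambda_s$ is $\int_{\Gr_r(\C^{r+s})}f(\mathcal S)g(\mathcal Q)$, where
$\mathcal S$ and $\mathcal Q$ are the tautological sub- and quotient bundles. For
$0\leq k_1<\dots<k_r$ one gets
$$x^{k_1}*\dots*x^{k_r}=\det\big(x_q^{k_p}\big)\Big/\prod_{p<q}(x_q-x_p).$$
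These are the Schur polynomials, which form a $\Z$-basis of $\Lambda_r$. In
particular $\Lambda_1=\Z[x]$ generates the ring $\HH^{A_1}$.
\end{example}

\section{Splitting off one root}\label{sec:split}

\begin{lemma}\label{lem:sub}
Let $A=A_\beta$ and $M=(A\otimes W)\oplus M'$, where $W$ is a vector space and
$\Hom(A,M')=0$. The submodules of $M$ with dimension vector $r\beta$ are exactly
the $A\otimes K$ with $K\subset W$ of dimension $r$.
\end{lemma}

\begin{proof}
Let $F$ be such a submodule and put $K=\Hom(A,F)\subset\Hom(A,M)=W$. Then
$A\otimes K\subset F$, while $\dim K\geq\chi(\beta,r\beta)=r$ by
\eqref{eq:ineq}. Comparing dimension vectors gives $\dim K=r$ and
$F=A\otimes K$. The converse is clear.
\end{proof}

For $u=1,\dots,N+1$ consider the open set
$$V^u_\gamma=\{M\in V_\gamma:\Hom(A_{\beta_v},M)=0\text{ for all }v<u\}.$$
By \eqref{eq:order} it consists of the modules whose indecomposable summands are
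among $A_{\beta_u},\dots,A_{\beta_N}$. Thus $V^1_\gamma=V_\gamma$, and
$V^{N+1}_\gamma$ is empty unless $\gamma=0$.

Fix $\gamma$ and $u\leq N$, and write $\beta=\beta_u$, $A=A_\beta$. Every
$M\in V^u_\gamma$ can be written as
\begin{equation}\label{eq:form}
M=(A\otimes W)\oplus M',\qquad \Hom(A_{\beta_v},M')=0\text{ for }v\leq u,
\end{equation}
with $W=\Hom(A,M)$. Let $R$ be the largest integer with $\gamma-R\beta\in\N^n$.
The open sets $U_r=\{M\in V^u_\gamma:\dim\Hom(A,M)\leq r\}$ form a filtration
$$\emptyset=U_{-1}\subset U_0\subset\dots\subset U_R=V^u_\gamma.$$
For $0\leq r\leq R$ take the map $\pi:\Sigma\to V_\gamma$ belonging to the pair
$(r\beta,\gamma-r\beta)$, and the open subset
$$\Sigma_r=\Sigma\big(O_{r\beta},V^{u+1}_{\gamma-r\beta}\big)\subset\Sigma.$$

\begin{proposition}\label{prop:embed}
We have $\pi^{-1}(U_r)=\Sigma_r$, and $\pi:\Sigma_r\to U_r$ is a closed embedding
with image $U_r\setminus U_{r-1}$. For $(F,M)\in\Sigma_r$ we have
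$M\cong F\oplus M/F$.
\end{proposition}

\begin{proof}
Let $(F,M)\in\Sigma_r$. For $v\leq u$ we have $\Hom(A_{\beta_v},M/F)=0$, so
$\Hom(A_{\beta_v},M)=\Hom(A_{\beta_v},F)$. Since $F\cong A\otimes\C^r$, this
space is zero for $v<u$ and has dimension $r$ for $v=u$. Thus $M\in U_r$.

Conversely, write $M\in U_r$ in the form \eqref{eq:form}. By Lemma
\ref{lem:sub}, the fiber $\pi^{-1}(M)$ is empty if $\dim W<r$. If $\dim W=r$ it
is the single point $(A\otimes W,M)$, which lies in $\Sigma_r$. This proves the
first and the last claim, and shows that $\pi:\Sigma_r\to U_r$ is proper and
injective with image $U_r\setminus U_{r-1}$.

It remains to see that this map is an immersion. A tangent vector at $(F,M)$
killed by $d\pi$ is a tuple of linear maps $\xi_i:F(i)\to M(i)/F(i)$.
Differentiating the condition $\phi_a(F(t(a)))\subset F(h(a))$ gives
$\xi_{h(a)}\phi_a=\phi_a\xi_{t(a)}$ (cf.\ \cite{CR}). So $\xi\in\Hom(F,M/F)$,
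which is zero because $\Hom(A,M/F)=0$.
\end{proof}

\begin{example}\label{ex:A2}
For $Q=1\leftarrow2$ the order is $\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_1$. Take
$u=1$. A module is a linear map $\phi$, and $\Hom(A,M)=\ker\phi$. The variety
$\Sigma$ parametrizes maps together with an $r$-plane in the kernel. The
proposition says that over $\{\dim\ker\phi\leq r\}$ this is just the submanifold
$\{\dim\ker\phi=r\}$.
\end{example}

\section{Quiver polynomials as COHA products}\label{sec:poly}

Let $\eta_m$ be the orbit of $\bigoplus_u A_{\beta_u}\otimes\C^{m_u}$, and write
$1_\delta$ for the class $1\in\HH_\delta$.

\begin{theorem}[Rim\'anyi]\label{thm:poly}
We have $[\overline{\eta}_m]=1_{m_1\beta_1}*\dots*1_{m_N\beta_N}$.
\end{theorem}

\begin{proof}
Let $\eta^u$ be the orbit of $\bigoplus_{v\geq u}A_{\beta_v}\otimes\C^{m_v}$. The
irreducible variety $\Sigma(V_{m_u\beta_u},\overline{\eta^{u+1}})$ has class
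$1\times[\overline{\eta^{u+1}}]$ in $\Sigma$. By Proposition \ref{prop:embed},
$\pi$ maps its open subset $\Sigma(O_{m_u\beta_u},\eta^{u+1})$ bijectively onto
$\eta^u$. Property (b) gives
$1_{m_u\beta_u}*[\overline{\eta^{u+1}}]=[\overline{\eta^u}]$. Apply this for
$u=N,\dots,1$.
\end{proof}

\section{The structure theorem}\label{sec:structure}

The root tables show that every positive root has a coordinate equal to $1$, with
one exception: the highest root $\rho$ of $E_8$.

\begin{definition}\label{def:P}
For a positive root $\beta\neq\rho$ choose any vertex $i$ with $\beta(i)=1$. As
in \cite{Rim}, $\PP_\beta$ is the subring of $(\HH^Q,*)$ generated by
$\Z[\omega_{i,1}]\subset\HH_\beta$.

For $\rho$ choose vertices $i,j$ with $\rho(i)=3$ and $\rho(j)=2$. Define
homogeneous classes $c_k\in\HH_{r\rho}$ by
$$1+c_1+c_2+\dots=\prod_{p=1}^{3r}(1+\omega_{i,p})\Big/\prod_{p=1}^{2r}(1+\omega_{j,p}).$$
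Let $\PP_\rho$ be the direct sum, over $r\geq0$, of the subgroups
$\Z[c_1,\dots,c_r]\subset\HH_{r\rho}$ of polynomials with respect to the cup
product.

In both cases put $\PP_{\beta,r}=\PP_\beta\cap\HH_{r\beta}$, so that
$\PP_\beta=\bigoplus_r\PP_{\beta,r}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $Q$ be a Dynkin quiver, with roots ordered as in Section \ref{sec:quivers}.
For every positive root $\beta\neq\rho$ the ring $\PP_\beta$ is isomorphic to
$\HH^{A_1}$. The multiplication maps
\begin{align}
\PP_{\alpha_1}\otimes\PP_{\alpha_2}\otimes\dots\otimes\PP_{\alpha_n}
&\longrightarrow\HH^Q,\label{eq:simple}\\
\PP_{\beta_1}\otimes\PP_{\beta_2}\otimes\dots\otimes\PP_{\beta_N}
&\longrightarrow\HH^Q\label{eq:positive}
\end{align}
are isomorphisms of abelian groups.
\end{theorem}

Outside type $E_8$ this is \cite[Thm.~11.2]{Rim}. The statement for any other
coefficient ring follows by extension of scalars.

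\subsection{The factors}

\begin{lemma}\label{lem:ring}
Let $\beta\neq\rho$, and let $i$ be the chosen vertex. The maps
$\sigma:\Lambda_r\to\HH_{r\beta}$,
$f\mapsto f(\omega_{i,1},\dots,\omega_{i,r})$, define a ring isomorphism
$\HH^{A_1}\to\PP_\beta$.
\end{lemma}

\begin{proof}
Let $f\in\Lambda_r$ and $g\in\Lambda_s$. For the pair $(r\beta,s\beta)$ the map
$\pi$ factors through the proper map
$$\tau:\Sigma\to\Gr_r(\C^{r+s})\times V_{(r+s)\beta},\qquad (F,M)\mapsto(F(i),M).$$
Since $\beta(i)=1$, Lemma \ref{lem:sub} with $M'=0$ shows that $\tau$ is
bijective over the dense open set $\Gr_r(\C^{r+s})\times O_{(r+s)\beta}$. Hence
$\tau_*1=1$ by (b). As
$\sigma f\times\sigma g=\tau^*\big(f(\mathcal S)g(\mathcal Q)\big)$, the
projection formula gives
$$\sigma f*\sigma g=\int_{\Gr_r(\C^{r+s})}f(\mathcal S)g(\mathcal Q)=\sigma(f*g).$$
So $\sigma$ is a ring homomorphism, and it is clearly injective. By Example
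\ref{ex:A1} its image is generated by $\sigma(\Lambda_1)=\Z[\omega_{i,1}]$.
\end{proof}

It follows that for all $\beta$ and $r$,
\begin{equation}\label{eq:res}
\text{the restriction }\ \PP_{\beta,r}\to H^*_{G_{r\beta}}(O_{r\beta})=\Lambda_r\
\text{ is bijective.}
\end{equation}
Indeed, by Section \ref{sec:open}, for $\beta\neq\rho$ it sends $\sigma f$ to
$f$. For $\beta=\rho$ it sends $c_1,\dots,c_r$ to the elementary symmetric
polynomials, which freely generate $\Lambda_r$.

\subsection{Simple roots}
By Lemma \ref{lem:ring} we have $\PP_{\alpha_i,r}=\HH_{r\alpha_i}$. Suppose that
$\gamma_1$ is supported at $i$, and $\gamma_2$ at vertices greater than $i$.
Arrows leaving $i$ end at smaller vertices, so $\pi:\Sigma\to V_\gamma$ is the
identity map. Hence $f_1*\dots*f_n$ is the ordinary product $f_1\cdots f_n$ for
$f_i\in\HH_{\gamma(i)\alpha_i}$. Since
$\HH_\gamma=\bigotimes_i\HH_{\gamma(i)\alpha_i}$, the map \eqref{eq:simple} is an
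isomorphism.

\subsection{Positive roots}
Let $T^u_\gamma$ be the part of $\PP_{\beta_u}\otimes\dots\otimes\PP_{\beta_N}$
of total dimension vector $\gamma$, and let $\mu:T^u_\gamma\to\HH_\gamma$ be the
multiplication. The case $u=1$ of the next proposition says that
\eqref{eq:positive} is an isomorphism, and so completes the proof of Theorem
\ref{thm:main}.

\begin{proposition}\label{prop:ind}
For all $\gamma$ and $u=1,\dots,N+1$, the map
$$T^u_\gamma\to H^*_{G_\gamma}(V^u_\gamma),\qquad t\mapsto\mu(t)|_{V^u_\gamma},$$
is an isomorphism.
\end{proposition}

\begin{proof}
We use descending induction on $u$. For $u=N+1$ the map is the identity of $\Z$
if $\gamma=0$, and both sides vanish otherwise. Let $u\leq N$, keep the notation
of Section \ref{sec:split}, and write $H$ for $H^*_{G_\gamma}$. We have
$$T^u_\gamma=B_0\oplus\dots\oplus B_R,\qquad
B_r=\PP_{\beta,r}\otimes T^{u+1}_{\gamma-r\beta}.$$
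Since $\Lambda_r$ is free of finite rank in each degree, \eqref{eq:ident} and the
K\"unneth theorem give
$$H(\Sigma_r)=\Lambda_r\otimes H^*_{G_{\gamma-r\beta}}\big(V^{u+1}_{\gamma-r\beta}\big).$$
So, by \eqref{eq:res} and the case $u+1$, the map
$$\kappa:B_r\to H(\Sigma_r),\qquad f\otimes t\mapsto(f\times\mu(t))|_{\Sigma_r},$$
is an isomorphism.

Put $B_{\leq r}=B_0\oplus\dots\oplus B_r$, and define
$\mu_r:B_{\leq r}\to H(U_r)$ by $\mu_r(b)=\mu(b)|_{U_r}$. We show by induction on
$r$ that $\mu_r$ is an isomorphism. For $r=-1$ both sides are zero, and $r=R$ is
the assertion to be proved.

Suppose that $\mu_{r-1}$ is an isomorphism. Then every class on $U_{r-1}$ is
restricted from $V_\gamma$, so $H(U_r)\to H(U_{r-1})$ is onto. The Gysin sequence
of the embedding in Proposition \ref{prop:embed} is therefore short exact. It is
the bottom row of the diagram
$$\begin{CD}
0@>>>B_r@>>>B_{\leq r}@>>>B_{\leq r-1}@>>>0\\
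@.@V{\kappa}VV@V{\mu_r}VV@V{\mu_{r-1}}VV@.\\
0@>>>H(\Sigma_r)@>{\pi_*}>>H(U_r)@>>>H(U_{r-1})@>>>0,
\end{CD}$$
whose top row consists of the inclusion and the projection. The left square
commutes by the definition of $*$ and property (a), because
$\pi^{-1}(U_r)=\Sigma_r$. The right square commutes on $B_{\leq r-1}$ by
definition. On $B_r$ both of its composites vanish, by the left square and the
exactness of the bottom row. By the five lemma, $\mu_r$ is an isomorphism.
\end{proof}

\begin{example}
In Example \ref{ex:A2} take $\gamma=(1,1)$, and choose the vertex $1$ for
$\alpha_1+\alpha_2$. Then $U_0=\C\setminus\{0\}$ and $U_1=\C$. The decomposition
$\HH_\gamma=\mu(B_0)\oplus\mu(B_1)$ is division with remainder:
$$\Z[\omega_{1,1},\omega_{2,1}]=\Z[\omega_{1,1}]\ \oplus\
(\omega_{1,1}-\omega_{2,1})\,\Z[\omega_{1,1},\omega_{2,1}].$$
\end{example}

\begin{remark}
The only property of the factors used in Proposition \ref{prop:ind} is
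\eqref{eq:res}, and the proof is the same with rational coefficients. In that
setting a single vertex $i$ also suffices for $\rho$, cf.\
\cite[Remark~11.3]{Rim}. One takes for $\PP_{\rho,r}$ the polynomials in the
first $r$ power sums of the Chern roots at $i$. These power sums restrict to
$\rho(i)$ times those of $x_1,\dots,x_r$, so \eqref{eq:res} holds.
\end{remark}

\begin{remark}
By Theorem \ref{thm:poly}, multiplication raises the degree on
$\bigotimes_u\PP_{\beta_u,m_u}$ by $2\codim_{\C}\eta_m$. Put
$(q)_r=(1-q)\cdots(1-q^r)$. Comparing ranks in \eqref{eq:positive} gives
$$\sum_{m:\ \sum m_u\beta_u=\gamma}\frac{q^{\codim_{\C}\eta_m}}{(q)_{m_1}\cdots(q)_{m_N}}
=\frac1{(q)_{\gamma(1)}\cdots(q)_{\gamma(n)}}.$$
This is the coefficientwise form of Reineke's quantum dilogarithm identity
\cite{Re2}, which in \cite{Rim} is an ingredient of the proof.
\end{remark}

\end{document}
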